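\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scW}{\mathscr{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}

\title[BRST cohomologies for quantum Hamiltonian reductions]{BRST cohomologies for quantum Hamiltonian reductions: a short proof of Kuwabara's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group $G$ act linearly on a vector space, with flat moment map. Kuwabara showed that the BRST cohomology of the Weyl algebra, and of its microlocalization, is the tensor product of the quantum Hamiltonian reduction with the de Rham cohomology of $G$. We prove both statements by one elementary argument. The isomorphism multiplies an invariant operator by an invariant form. Its bijectivity follows from complete reducibility and a computation of leading terms. No spectral sequence or localization theorem is used, and the parameter is arbitrary.
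\end{abstract}

\maketitle

\section{Introduction}

Holland realized the spherical deformed preprojective algebras of affine quivers as quantum Hamiltonian reductions of Weyl algebras \cite{H}. The same construction yields the spherical symplectic reflection algebras of wreath products \cite{GG,EGGO} and the quantized hypertoric varieties of Musson and Van den Bergh \cite{MVdB}.

In each case a connected reductive group $G$ acts linearly on a complex vector space $V$, and the moment map $\mu:T^*V\to\frg^*$ is flat. Write $\mu_\frD:\frg\to\frD(V)$ for the infinitesimal action by differential operators. A character $c$ of $\frg$ gives the algebra
\[
 \frD(X_0,c)=\bigl(\frD(V)/\frD(V)(\mu_\frD+c)(\frg)\bigr)^G,
\]
which quantizes $X_0=\mu^{-1}(0)/\!/G$. There is also a local version \cite{KR}. Let $\frX\subset T^*V$ be the semistable locus for a stability parameter, and suppose that $G$ acts freely on $Z=\mu^{-1}(0)\cap\frX$. Reducing the standard deformation quantization $\scW_\frX$ of $\frX$ gives a sheaf of algebras $\scW_{X,c}$ on $X=Z/G$.

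Both reductions have a BRST complex in the sense of Kostant and Sternberg \cite{KS}, and Kuwabara determined the cohomologies \cite[Theorems 1.1 and 1.2]{Ku}. We prove his two theorems in the following form.

\begin{theorem}[Theorem \ref{thm:local}]\label{thm:A}
Suppose that $\mu$ is flat and that $G$ acts freely on $Z$. For every $c$, there is an isomorphism of Zariski sheaves of graded algebras on $X$,
\[
 \calH^\bullet_{BRST,c}(\frg,\scW_\frX)\simeq\scW_{X,c}\otimes H^\bullet_{DR}(G).
\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm:global}]\label{thm:B}
Suppose that $\mu$ is flat. For every $c$, there is an isomorphism of graded algebras
\[
 H^\bullet_{BRST,c}(\frg,\frD(V))\simeq\frD(X_0,c)\otimes H^\bullet_{DR}(G).
\]
\end{theorem}

In \cite{Ku}, Theorem \ref{thm:A} is obtained from two spectral sequences and a local trivialization of $Z\to X$. Theorem \ref{thm:B} is then deduced through the abelian and derived localization theorems of \cite{KR,GL}. That deduction assumes that $X\to X_0$ is a resolution of a normal variety and that $\frD(X_0,c)$ has finite global dimension \cite[Theorem 7.12]{Ku}. Neither assumption is needed here.

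There are two other relevant methods. Sevostyanov \cite{Se} identifies the BRST complex with a complex of endomorphisms and, when certain Tor groups vanish, reduces it by a spectral sequence to Lie algebra cohomology. Together with Holland's Koszul argument \cite{H} and the theorem of Chevalley and Eilenberg \cite{CE}, this gives Theorem \ref{thm:B} as an isomorphism of vector spaces. One must then identify the product, and treat the sheaf, whose sections are not rational $G$-modules.

The work closest to ours is that of Bordemann, Herbig and Waldmann \cite{BHW} and Bordemann, Herbig and Pflaum \cite{BHP} on $C^\infty$ star products. We take two ideas from it. An equivariant way of extending functions from $\mu^{-1}(0)$ embeds a Chevalley--Eilenberg complex in the BRST complex, and a strongly invariant star product leaves this complex undeformed. To compare the two complexes, \cite{BHP} splits the quantum differential into two anticommuting parts and applies homological perturbation twice.

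Our simplification is to make the comparison in one step. We give the antighosts half the weight of the moment map. The leading term of the \emph{whole} BRST differential is then the commutative Koszul differential, as one sees on generators. So no double complex has to be constructed. Lie algebra cohomology is computed only for a rational module that does not involve $\hbar$ or $c$. The resulting isomorphism is $a\otimes\omega\mapsto[a\omega]$, which is visibly multiplicative and compatible with restriction to open sets.

Section \ref{sec:prelim} proves the classical fact on Lie algebra cohomology that we need. Sections \ref{sec:reduction} and \ref{sec:brst} set up the reductions and the BRST complex. Section \ref{sec:computing} contains the proof of both theorems, followed by examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$ and in the Zariski topology. The reductive group $G$ is connected, as it is in \cite{Ku}, where all schemes are integral. A $G$-module is rational if it is a union of finite-dimensional algebraic representations. Such modules are completely reducible.

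Fix a basis $A_1,\dots,A_r$ of $\frg$, with $[A_i,A_j]=\sum_k\chi_{ij}^kA_k$, and let $\psi_1^*,\dots,\psi_r^*$ be the dual basis. Put $\Lambda=\Lambda(\frg^*)$. The Chevalley--Eilenberg complex of a $\frg$-module $M$ is $M\otimes\Lambda$, with the differential given by the Leibniz rule and
\begin{equation}\label{eq:CE}
 dm=\sum_i(A_im)\psi_i^*\quad(m\in M),\qquad
 d\psi_k^*=-\frac12\sum_{i,j}\chi_{ij}^k\psi_i^*\psi_j^* .
\end{equation}
The next lemma and its proof go back to \'E.~Cartan and to \cite{CE}.

\begin{lemma}\label{lem:CE}
The differential vanishes on $\Lambda^G$, and $\Lambda^G\simeq H^\bullet_{DR}(G)$ as graded algebras. For a rational $G$-module $M$, the inclusion $M^G\otimes\Lambda^G\to M\otimes\Lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complex of regular differential forms on the affine variety $G$. By the Maurer--Cartan equation, $\Lambda$ is the subcomplex of left-invariant forms, and $\Lambda^G$ is that of bi-invariant forms. Inversion in $G$ acts on bi-invariant $n$-forms by $(-1)^n$ and commutes with $d$, so these forms are closed.

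Write $\Omega=\Lambda^G\oplus\Omega'$, where the subcomplex $\Omega'$ is the sum of the nontrivial isotypic components for $G\times G$. This connected group acts trivially on cohomology, by Cartan's formula $L_v=d\iota_v+\iota_vd$. Hence $\Omega'$ is acyclic, which proves the first assertion.

Now let $G$ act on $\Omega$ by left translations. For $m\in M$, let $f_m$ be the function $g\mapsto gm$. The map $m\otimes\omega\mapsto f_m\omega$ is a bijection $M\otimes\Lambda\to(M\otimes\Omega)^G$, inverse to evaluation at the identity. It commutes with $d$, since $df_m=\sum_if_{A_im}\psi_i^*$. Thus
\[
 M\otimes\Lambda\simeq(M^G\otimes\Lambda^G)\oplus(M\otimes\Omega')^G .
\]
The last summand is acyclic, because $(M\otimes-)^G$ is exact on rational modules.
\end{proof}

\section{Quantum Hamiltonian reduction}\label{sec:reduction}

\subsection{Hamiltonian reduction}

Let $(x,\xi)$ be linear coordinates on $T^*V$, with $\xi$ dual to $x$. The component $\mu_i=\langle\mu,A_i\rangle$ is the symbol of the linear vector field $\mu_\frD(A_i)$, so it is bilinear in $x$ and $\xi$. \emph{From now on $\mu$ is flat.}

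\begin{lemma}[cf.\ \cite{H}]\label{lem:koszul}
Let $\frU\subset T^*V$ be an affine open set and $B=\calO(\frU)$. The Koszul complex $B\otimes\Lambda(\frg)$ of $\mu_1,\dots,\mu_r$ is a resolution of $B/\sum_iB\mu_i$.
\end{lemma}

\begin{proof}
Tensor the Koszul resolution of the $\C[\frg^*]$-module $\C$ with the flat $\C[\frg^*]$-module $B$.
\end{proof}

The rest of this subsection is needed only for Theorem \ref{thm:A}. Fix a fractional character $\theta$ of $G$. The semistable locus $\frX$ is the union of the sets $\{f\ne0\}$, where $f\in\C[T^*V]$ is semi-invariant of weight $\theta^m$ for some $m>0$. Assume that $G$ acts freely on $Z=\mu^{-1}(0)\cap\frX$, and let $p:Z\to X$ be the geometric quotient.

\begin{lemma}\label{lem:affine}
Every $G$-stable open neighborhood in $\frX$ of a point of $Z$ contains a $G$-stable affine one. Every point of $\frX\setminus Z$ has a $G$-stable affine neighborhood disjoint from $Z$.
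\end{lemma}

\begin{proof}
Orbits in $Z$ have dimension $\dim G$, so none lies in the boundary of another orbit. Hence, taking closures in $\frX$, we have $\overline{Gz}=Gz$ for $z\in Z$, and $\overline{Gz}\cap Z=\emptyset$ for $z\notin Z$. It therefore suffices to find a $G$-stable affine neighborhood of $z$ avoiding a given closed $G$-stable set $Y$ disjoint from $\overline{Gz}$.

Choose $f$ as above with $f(z)\ne0$. On the affine variety $\{f\ne0\}$, some regular function $h$ equals $0$ on $Y$ and $1$ on $\overline{Gz}$. After projecting to the invariants, we may assume that $h$ is invariant. Take $\{f\ne0,\ h\ne0\}$.
\end{proof}

The open sets of $X$ correspond to the $G$-stable open sets of $Z$. So a presheaf $P$ on the $G$-stable open sets of $\frX$ \emph{induces} a sheaf on $X$: sheafify in this topology, restrict to $Z$, and push forward by $p$. Its stalk at $p(z)$ is $\varinjlim P(\frU)$, taken over the $G$-stable open neighborhoods $\frU$ of $z$.

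\subsection{DQ-algebras and their reductions}

For $\frU\subset T^*V$ open, let $\scW(\frU)=\calO(\frU)((\hbar))$, with the product
\[
 f\star g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha f\;\partial_x^\alpha g ,
\]
and let $\scW_\frX$ be the restriction of this sheaf to $\frX$. The same formula with $\hbar=1$ makes $\C[T^*V]$ into $\frD(V)$, via $x^\alpha\xi^\beta\mapsto x^\alpha\partial^\beta$. The product and this identification are $GL(V)$-equivariant. We omit $\star$ from the notation.

We treat two cases together. In both, $B=\calO(\frU)$, and we define a functor $M\mapsto\wt M$ on vector spaces and a filtered algebra $R=\wt B$.
\begin{itemize}
\item[(W)] $\frU$ is open in $T^*V$, $\wt M=M((\hbar))$, $R=\scW(\frU)$, and $R(k)=\hbar^{-k}B[[\hbar]]$. Here $\gr R=B[\hbar^{\pm1}]$.
\item[(D)] $\frU=T^*V$, $\hbar=1$, $\wt M=M$, $R=\frD(V)$, and $R(k)$ consists of the operators of order at most $k$. Here $\gr R=B$, graded by the degree in $\xi$.
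\end{itemize}
The functor $M\mapsto\wt M$ is exact. It commutes with taking invariants and with tensoring by a finite-dimensional space. Put
\[
 J_i=\hbar^{-1}\mu_i+c(A_i)\in R(1),\qquad I=\sum_iRJ_i .
\]
Since $\mu_i$ is bilinear, only terms with $|\alpha|=1$ survive in a commutator with $\mu_i$. As $c$ vanishes on $[\frg,\frg]$, we get
\begin{equation}\label{eq:J}
 [J_i,a]=A_ia\quad(a\in R),\qquad [J_i,J_j]=\sum_k\chi_{ij}^kJ_k .
\end{equation}
Here $A_i$ acts on $R=\wt B$ coefficientwise, through its classical action on $B$.

For $G$-stable $\frU$, the quantum Hamiltonian reduction is $(R/I)^G$, with the product computed on representatives. In case (D) it is $\frD(X_0,c)$. In case (W), the presheaf $\frU\mapsto(R/I)^G$ induces the sheaf $\scW_{X,c}$ on $X$. This is the definition in \cite[\S1]{Ku}. Remark \ref{rem:sheaf} compares it with the one in \cite[\S4.2]{Ku}.

\section{BRST cohomology}\label{sec:brst}

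Let $Cl$ be the Clifford algebra on odd generators $\psi_i^*$ of degree $1$ (ghosts) and $\psi_i$ of degree $-1$ (antighosts), with supercommutators $[\psi_i,\psi_j^*]=\delta_{ij}$ and $[\psi_i,\psi_j]=[\psi_i^*,\psi_j^*]=0$. The $\psi_i$ generate a copy of $\Lambda(\frg)$, and multiplication $\Lambda\otimes\Lambda(\frg)\to Cl$ is bijective. In the graded algebra $C=R\otimes Cl$, the element
\[
 Q_c=\sum_iJ_i\psi_i^*-\frac12\sum_{i,j,k}\chi_{ij}^k\psi_i^*\psi_j^*\psi_k
\]
has square zero, by \eqref{eq:J} and the Jacobi identity \cite{KS}.\footnote{The cubic term is printed with a plus sign in \cite[\S6.2]{Ku}. The minus sign is the one for which $Q_c^2=0$ when $\mu_\frD$ is a homomorphism. The position of $\psi_k$ does not matter, since $\frg$ is unimodular.} The BRST complex is $C$ with the odd derivation $d=[Q_c,-]$, and $H^\bullet_{BRST,c}(\frg,R)=H^\bullet(C)$. In case (W), the presheaf $\frU\mapsto H^\bullet(C)$ on $G$-stable open sets induces the sheaf $\calH^\bullet_{BRST,c}(\frg,\scW_\frX)$ on $X$.

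We need $d$ only on generators. For $a\in R$,
\begin{equation}\label{eq:d}
\begin{gathered}
 da=\sum_i(A_ia)\psi_i^*,\qquad
 d\psi_k^*=-\frac12\sum_{i,j}\chi_{ij}^k\psi_i^*\psi_j^*,\\
 d\psi_i=J_i-\sum_{j,k}\chi_{ij}^k\psi_j^*\psi_k .
\end{gathered}
\end{equation}
The first line is \eqref{eq:CE}, so $R\otimes\Lambda$ is a subcomplex of $C$, equal to the Chevalley--Eilenberg complex of $R$. The right ideal $\sum_j\psi_j^*C$ is also stable under $d$. The quotient complex
\[
 K=C\Big/\sum_j\psi_j^*C\simeq R\otimes\Lambda(\frg)
\]
lies in degrees $\le0$. In it $d(a\psi_i)=aJ_i$, so $H^0(K)=R/I$.

\section{Computing BRST cohomologies}\label{sec:computing}

\subsection{Removing the antighosts}

Let $\frU$ be $G$-stable and affine. Then $B$ is a rational $G$-module, so we can choose a $G$-submodule $E$ with
\[
 B=E\oplus\sum_iB\mu_i .
\]
In case (D) we choose $E$ graded by the degree in $\xi$. Since $E$ is stable under $\frg$, the space $S=\wt E\otimes\Lambda$ is a subcomplex of $C$.

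\begin{proposition}\label{prop:main}
\begin{enumerate}
\item The inclusion $S\to C$ is a quasi-isomorphism.
\item The inclusion $\wt E\to K$ is a quasi-isomorphism. In particular, $R=\wt E\oplus I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $R(k)$ weight $2k$, each $\psi_i$ weight $1$, and each $\psi_i^*$ weight $0$. That is, filter the algebra $C$ by
\[
 F_m=\sum_{2k+j\le m}R(k)\cdot\Lambda\cdot\Lambda^j(\frg).
\]
Then $\gr C$ is the supercommutative algebra $\gr R\otimes\Lambda\otimes\Lambda(\frg)$.

In \eqref{eq:d}, the only term that raises the weight is $\psi_i\mapsto J_i$, and it raises it by one. So $dF_m\subset F_{m+1}$. The induced derivation of $\gr C$, of weight one, kills $\gr R\otimes\Lambda$ and sends $\psi_i$ to $\hbar^{-1}\mu_i$. Up to the unit $\hbar^{-1}$, it is the differential of the Koszul complex $B\otimes\Lambda(\frg)$, tensored with $\Lambda$ in case (D) and with $\Lambda[\hbar^{\pm1}]$ in case (W). The subspace $\gr S$ is $E$ tensored with the same factor. By Lemma \ref{lem:koszul} and the choice of $E$, the complex $\gr C/\gr S$ is acyclic.

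Now let $z\in F_m$ satisfy $dz\in S$. Its class in $\gr_mC/\gr_mS$ is a cocycle, hence a coboundary. This means that
\[
 z=s+dy+z'\qquad\text{with } s\in S\cap F_m\text{ and } y,z'\in F_{m-1}.
\]
Again $dz'\in S$, so we can repeat the step with $z'$, and so on. The sums of the successive $s$ and of the successive $y$ are finite in case (D). In case (W) they converge $\hbar$-adically, in $S$ and in $C$ respectively. Hence $z\in S+dC$. Thus $C/S$ is acyclic, which is (1).

The same argument, with the factor $\Lambda$ omitted, applies to $\wt E\subset K$ with the quotient filtration. This gives (2).
\end{proof}

\subsection{BRST cohomologies as algebras}

By \eqref{eq:d} and Lemma \ref{lem:CE}, the subalgebra $R^G\otimes\Lambda^G$ of $C$ consists of cocycles. So for every $G$-stable $\frU$ there is a homomorphism of graded algebras
\[
 \Phi:R^G\otimes\Lambda^G\longrightarrow H^\bullet(C),\qquad a\otimes\omega\mapsto[a\omega].
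\]
It does not depend on any choice of $E$.

\begin{proposition}\label{prop:phi}
If $\frU$ is $G$-stable and affine, then $(R/I)^G=R^G/I^G$, and $\Phi$ is surjective with kernel $I^G\otimes\Lambda^G$.
\end{proposition}

\begin{proof}
The decomposition $R=\wt E\oplus I$ is $G$-stable. Hence $R^G=\wt E^G\oplus I^G$ and $(R/I)^G=R^G/I^G$.

Apply Lemma \ref{lem:CE} to $E$, and then apply the exact functor $M\mapsto\wt M$. This shows that $\wt E^G\otimes\Lambda^G\to S$ is a quasi-isomorphism. By Proposition \ref{prop:main}(1), $\Phi$ maps $\wt E^G\otimes\Lambda^G$ bijectively onto $H^\bullet(C)$.

As $\Phi$ is multiplicative, it remains to show that $\Phi(a)=0$ for $a\in I^G$. By the bijectivity just proved, $a=e+dy$ with $e\in\wt E^G$ and $y\in C^{-1}$. Projecting to $K$ gives $a-e\in I$. So $e\in\wt E\cap I=0$, and $a=dy$.
\end{proof}

\begin{theorem}\label{thm:local}
If $G$ acts freely on $Z$, then $\Phi$ induces an isomorphism of sheaves of graded algebras
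\[
 \scW_{X,c}\otimes H^\bullet_{DR}(G)\simeq\calH^\bullet_{BRST,c}(\frg,\scW_\frX).
\]
\end{theorem}

\begin{proof}
In case (W), the maps
\[
 (R/I)^G\otimes\Lambda^G\longleftarrow R^G\otimes\Lambda^G\stackrel{\Phi}{\longrightarrow}H^\bullet(C)
\]
are morphisms of presheaves on the $G$-stable open sets of $\frX$. On affine sets they are surjective and have the same kernel, by Proposition \ref{prop:phi}. By Lemma \ref{lem:affine}, this also holds on the stalks of the induced sheaves on $X$. The two outer sheaves are therefore quotients of one sheaf of graded algebras by the same ideal. Finally, $\Lambda^G\simeq H^\bullet_{DR}(G)$ by Lemma \ref{lem:CE}.
\end{proof}

\begin{theorem}\label{thm:global}
The map $\Phi$ induces an isomorphism of graded algebras
\[
 \frD(X_0,c)\otimes H^\bullet_{DR}(G)\simeq H^\bullet_{BRST,c}(\frg,\frD(V)).
\]
\end{theorem}

\begin{proof}
This is Proposition \ref{prop:phi} in case (D), together with $\Lambda^G\simeq H^\bullet_{DR}(G)$.
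\end{proof}

\begin{remark}\label{rem:sheaf}
Proposition \ref{prop:main} also settles two points about the definition of the sheaves.

(a) Restricting to $Z$ loses nothing (cf.\ \cite[Lemma 6.1]{Ku}). If a $G$-stable affine $\frU\subset\frX$ misses $Z$, then $E=0$, so $1\in I$ and $1\in dC$. These relations persist on smaller open sets. By Lemma \ref{lem:affine}, the presheaves $(R/I)^G$ and $H^\bullet(C)$ have zero stalks outside $Z$.

(b) We have $\scW_{X,c}=(p_*\scL_c)^G$, where $\scL_c$ is the quotient sheaf $\scW_\frX/\sum_i\scW_\frX J_i$. By Lemma \ref{lem:affine}, it suffices to check that $\scL_c(\frU)=R/I$ for affine $\frU$. The proof of Proposition \ref{prop:main}(2) does not use the $G$-stability of $\frU$ or of $E$. So the complexes $K$ form a finite resolution of $\scL_c$ by finite sums of copies of $\scW_\frX$. The \v{C}ech complex of $\scW_\frX$ for a finite affine cover of an affine open set comes from that of $\calO$ by applying $M\mapsto M((\hbar))$, so it is exact in positive degrees. By Cartan's criterion \cite[II.5.9]{God}, $\scW_\frX$ then has no higher cohomology on affine open sets. Hence $\scL_c(\frU)=H^0(K)=R/I$.
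\end{remark}

\subsection{Examples}

The algebra $H^\bullet_{DR}(GL_m)$ is an exterior algebra on generators of degrees $1,3,\dots,2m-1$. So for $G=\prod_iGL_{m_i}$, the BRST cohomology is free over the reduced algebra, with graded rank
\[
 \prod_i\prod_{k=1}^{m_i}(1+t^{2k-1}).
\]
This applies, for every $c$, to the three families in the introduction. References for the flatness of their moment maps are collected in \cite[\S5]{Ku}. Let $\delta$ be the minimal positive imaginary root of an affine quiver. For deformed preprojective algebras, $m_i=\delta_i$, with the extending vertex omitted. For symplectic reflection algebras of rank $n$, $m_i=n\delta_i$, over all vertices. For quantized hypertoric varieties, every $m_i$ equals $1$.

Parameters outside the range of \cite[Theorem 7.12]{Ku} already occur when $\C^*$ acts on $\C^2$ by scalars. Then $\frD(X_0,c)$ is a central quotient of $U(\mathfrak{sl}_2)$, and it has infinite global dimension at the singular central character \cite{St}. By Theorem \ref{thm:global}, the BRST cohomology at this parameter is still one copy of $\frD(X_0,c)$ in each of the degrees $0$ and $1$.

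\end{document}
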